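\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rif}{R_{\mathrm{IF}}}
\newcommand{\Csym}{C_{\mathrm{sym}}}
\newcommand{\seff}{\sigma^2_{\mathrm{eff}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Integer-Forcing with Independent Transmitters:\\ A Constant Gap for Every Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
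Zhan, Nazer, Erez, and Gastpar showed that, with no coding across transmit antennas, the integer-forcing receiver attains the optimal diversity-multiplexing tradeoff (DMT) if the fading is Rayleigh and there are at least as many receive antennas as transmit antennas. This paper modifies the scheme so that neither hypothesis is needed and the guarantee holds at finite SNR. Each of $K$ independent transmitters multiplies its lattice codeword by a fixed sequence of gains. The gains can be chosen, without channel knowledge, so that a linear equalizer followed by $K$ parallel single-user decoders operates within $\log K+22$ bits per user of the capacity region, for every channel matrix. This receiver forces the channel to a matrix of algebraic integers. With ordinary integers, the gap is at most $2\log K+15$ under successive decoding, and grows at most doubly logarithmically in the rate under parallel decoding. Some modification is necessary: with $N$ receive antennas, the DMT of the original scheme is shown to be exactly $N(1-r/\min(K,N))$, which is suboptimal whenever $N<K$. More generally, the best DMT attainable by a fixed linear precoder over $T$ time slots is determined for all $K$, $N$, and $T$. It is optimal if and only if $T\ge K-N+1$.
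\end{abstract}

\section{Introduction}

A multiple-antenna receiver often has to serve several transmitters that neither cooperate nor know the channel. Joint maximum likelihood (ML) decoding of their codewords is optimal, but it is too complex when the codewords are long. The integer-forcing receiver of Zhan, Nazer, Erez, and Gastpar \cite{zneg} needs only a linear equalizer and single-input single-output (SISO) decoders. Following compute-and-forward \cite{ng}, each decoder recovers an integer combination of lattice codewords, and the combinations are then inverted. We ask how much rate this separation of equalization from decoding has to cost. Earlier work falls into three groups.

\noindent\textbf{Integer-Forcing with Independent Transmitters:} With $K$ transmitters, $N\ge K$ receive antennas, and i.i.d.\ Rayleigh fading, integer-forcing attains the optimal diversity-multiplexing tradeoff (DMT) \cite[Theorem 5]{zneg}. For arbitrary $K$ and $N$, it attains the optimal degrees-of-freedom on almost every channel \cite{oe}. Simulations in \cite{de19} indicate that, when $N<K$, each transmitter should precode its signal over time. To our knowledge, the DMT of integer-forcing for $N<K$ has not been determined, and no bound on the gap to capacity was known to hold for all channels.

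\noindent\textbf{Integer-Forcing with Cooperating Antennas:} Ordentlich and Erez \cite{oe} proved that integer-forcing comes within a constant gap of the capacity of every point-to-point channel if the antennas jointly apply a space-time code with nonvanishing determinant. Domanovitz and Erez \cite{de16} bounded the outage probability under a joint random unitary precoder. Both schemes code across the antennas. Moreover, the determinant criterion has no distributed version, since the determinants of independent full-rate lattice codes must decay \cite{lvlhv,llvh}.

\noindent\textbf{Joint Decoding:} The optimal multiple-access DMT was found by Tse, Viswanath, and Zheng \cite{tvz}. It is attained by random lattice codes under joint lattice decoding \cite{ne} and by algebraic codes under ML decoding \cite{lhvl}, and the blocklength required in \cite{tvz} can be reduced \cite{lu}. In view of these results and the DMT optimality of lattice reduction \cite{je}, one expects sufficiently long precoders to make integer-forcing DMT optimal under Rayleigh fading. This leaves open how long they must be, and what happens on a given channel.

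The difficulty is visible in the two-user channel
\[
y=\sqrt{\snr}\,(x_1+x_2)+z .
\]
Joint decoding gives each user $\frac12\log(1+2\,\snr)$ bits. Integer-forcing recovers $x_1+x_2$ easily, but it has no good second equation, and its rate never exceeds one bit per user. Scaling one input only moves the problem to another channel.

In this paper, each transmitter multiplies its codeword by a fixed, \emph{time-varying} sequence of gains. We show that one sequence works for all channels at once. If the receiver takes its coefficients from a suitable ring of algebraic integers, then $K$ parallel SISO decoders come within $\log K+22$ bits per user of the whole capacity region (Theorem~\ref{t:main}). Ordinary integers also give a constant gap if decoding is successive, and a gap of order $\log\log C$ at rate $C$ if it is parallel (Theorem~\ref{t:ord}). The optimal DMT follows for all antenna configurations, with no Rayleigh assumption. Conversely, a linear precoder of bounded length loses a constant fraction of the rate on some channel (Theorem~\ref{t:short}). For Rayleigh fading, we determine exactly what each precoder length achieves, including the case of no precoding (Theorem~\ref{t:dmt}).

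Two ingredients are borrowed. Decoding algebraic-integer combinations across time-varying sub-blocks is the ring compute-and-forward strategy of Lyu, Campello, and Ling \cite{lcl}, who developed it for block fading. Number fields of bounded root discriminant were used for constant-gap results on single-user channels by Luzzi and Vehkalahti \cite{lv}.

Section~\ref{s:problem} states the problem and Section~\ref{s:existing} reviews integer-forcing. Section~\ref{s:arch} describes the proposed architecture. Its performance is studied for fixed channels in Section~\ref{s:fixed} and for slow fading in Section~\ref{s:fading}. The longer proofs are in the appendices.

\section{Problem Statement}\label{s:problem}

Logarithms are to base $2$. We write $\mb H^\top$ for the transpose, $\mb H^*$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\preceq$ for the positive semidefinite order. The letter $S$ denotes a nonempty subset of $\{1,\ldots,K\}$. The matrix $\mb H_S$ consists of the columns of $\mb H$ indexed by $S$. For a Hermitian matrix $\mb G$, the corresponding principal submatrix is $\mb G_S$. Rates are in bits per complex channel use and per transmitter.

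\begin{definition}[Channel]
There are $K$ single-antenna transmitters and $N$ receive antennas. The receiver observes
\[
\mb Y=\sqrt{\snr}\,\mb H\mb X+\mb Z ,
\]
where $\mb Z$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. Row $k$ of $\mb X$ depends only on the $k$th message and has average power at most one. The messages are independent and uniform. The matrix $\mb H\in\CC^{N\times K}$ is constant and is known only to the receiver.
\end{definition}

Put $\mb G=\mb I+\snr\,\mb H^*\mb H$. The capacity region is defined by $\sum_{k\in S}R_k\le\log\det\mb G_S$ for all $S$, and the symmetric capacity is
\[
\Csym(\mb H)=\min_S\frac1{|S|}\log\det\mb G_S .
\]

\begin{definition}[Universal Gap]
An architecture has \emph{universal gap} $\Delta$ if, for every $N$ and all $R_1,\ldots,R_K\ge0$, it admits a sequence of codes with rates at least $R_1,\ldots,R_K$ whose average error probability tends to zero uniformly over all $\mb H$ and $\snr$ such that
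\begin{equation}\label{e:class}
\sum_{k\in S}(R_k+\Delta)\le\log\det\mb G_S\qquad\text{for all }S .
\end{equation}
\end{definition}

\section{Conventional Integer-Forcing Architectures}\label{s:existing}

A \emph{precoder of length $T$} is a tuple $\mb P=(\mb P_1,\ldots,\mb P_K)$ of invertible complex $T\times T$ matrices of operator norm at most one. Transmitter $k$ forms $T$ complex data streams from a common lattice code. It sends each vector $\mb s_k\in\CC^T$ of stream symbols as $\mb P_k\mb s_k$ over $T$ time slots. There is still no coding across antennas. The scheme of \cite{zneg} is the case $T=1$, $\mb P_k=1$.

The streams see the channel $\tilde{\mb H}=(\mb H\otimes\mb I_T)\diag(\mb P_1,\ldots,\mb P_K)$. For $\mb a\in\ZZ[i]^{KT}$, the linear minimum mean-squared error (MMSE) in estimating $\mb a^\top\mb s$ is $\mb a^\top(\mb I+\snr\,\tilde{\mb H}^*\tilde{\mb H})^{-1}\bar{\mb a}$. Let $\lambda^2$ be the least number such that the vectors $\mb a$ with MMSE at most $\lambda^2$ span $\CC^{KT}$ over $\RR$. By \cite[Theorem 4]{zneg}, applied to the real representation of $\tilde{\mb H}$, every common rate below
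\[
\Rif(\mb H,\mb P)=\max\{0,-\log\lambda^2\}
\]
is achievable. In particular, $\Rif(\mb H,\mb P)\le\Csym(\mb H)$. Coefficients in $\ZZ[i]$ are integers in the real representation, and we call them \emph{ordinary integers}.

As in \cite{zneg,oe}, this rate can be estimated through the dual lattice. For $\mb a=(\mb a_1,\ldots,\mb a_K)\in(\ZZ[i]^T)^K$, let $\mb X(\mb a)$ be the $K\times T$ matrix with rows $(\mb P_k\mb a_k)^\top$, and set
\[
q(\mb a)=\|\mb a\|^2+\snr\,\|\mb H\mb X(\mb a)\|^2,\qquad \mu=\min_{\mb a\ne\mb 0}q(\mb a).
\]
Banaszczyk's theorem \cite{ban} states that, in real dimension $d$, the product of the last successive minimum of a lattice and the first minimum of its dual lies in $[1,d]$. Therefore
\begin{equation}\label{e:dual}
\log\mu-2\log(2KT)\le\Rif(\mb H,\mb P)\le\log\mu .
\end{equation}
In the example of the introduction, $\mb a=(1,-1)$ gives $\mu\le2$.

\section{Proposed Architecture}\label{s:arch}

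\subsection{Number Field Preliminaries}

Let $F$ be a totally complex number field of degree $2T$, with ring of integers $\OO$ and root discriminant $\delta=|\mathrm{disc}\,F|^{1/(2T)}$. Choose embeddings $\phi_1,\ldots,\phi_T:F\to\CC$, one from each conjugate pair, and let $\phi=(\phi_1,\ldots,\phi_T)$. Then $\phi(\OO)$ is a lattice in $\CC^T$. We use three known facts. The first two are standard \cite{neu}, and the third is due to Martinet \cite{mar}.
\begin{itemize}
\item[(F1)] The dual of $\phi(\OO)$ under the pairing $\mathrm{Re}\sum_ta_tw_t$ is $\mathcal M=2\phi(\mathfrak d^{-1})$, where $\mathfrak d$ is the different. Since $\mathfrak d$ has norm $\delta^{2T}$, every nonzero $\mb w\in\mathcal M$ satisfies $\prod_t|w_t|\ge(2/\delta)^T$.
\item[(F2)] If $T$ is a power of two and $\zeta=e^{2\pi i/(4T)}$, then $\QQ(\zeta)$ has degree $2T$, $\OO=\ZZ[\zeta]$, and $\delta=2T$.
\item[(F3)] There are totally complex fields of arbitrarily large degree with $\delta<93$.
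\end{itemize}

\subsection{Architecture Overview}

\begin{definition}[Gain Pattern]
A \emph{gain pattern} is an array $\mb p=(p_{k,t})\in\CC^{K\times T}$ with $e^{-1}\le|p_{k,t}|^2\le1$. We write $\mb D_t=\diag(p_{1,t},\ldots,p_{K,t})$.
\end{definition}

A codeword is a $T\times n$ matrix whose rows are sent in $T$ consecutive sub-blocks. An element $a\in\OO$ acts on such a matrix by multiplying row $t$ by $\phi_t(a)$. All transmitters use cosets of one lattice $\Lambda\subset\CC^{T\times n}$ that is closed under this action.

Transmitter $k$ selects a codeword $\mb V_k$ of power at most $\nu_k\in(0,1]$, and sends row $t$ multiplied by $p_{k,t}\nu_k^{-1/2}$. The parameters $\nu_k$ allow unequal rates (compare \cite{ncnc}). The receiver selects $\mb A=(a_{m,k})\in\OO^{K\times K}$ with nonzero determinant, and equalizes sub-block $t$ to the matrix $\phi_t(\mb A)$. Its $m$th SISO decoder recovers $\sum_ka_{m,k}\mb V_k$, which lies in a known coset of $\Lambda$. The $K$ decoders run in parallel, and $\Lambda$ does not depend on the channel. Finally, the receiver inverts $\mb A$.

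\subsection{Achievable Rates}

For a Hermitian $K\times K$ matrix $\mb W\succeq\mb I$ and $\mb a\in\OO^K$, define
\begin{equation}\label{e:noise}
\sigma^2(\mb a)=\frac1T\sum_{t=1}^T\phi_t(\mb a)^\top(\mb D_t^*\mb W\mb D_t)^{-1}\overline{\phi_t(\mb a)} .
\end{equation}
The \emph{effective noise variance} $\seff(\mb W,\mb p)$ is the least $\xi$ such that the vectors with $\sigma^2(\mb a)\le\xi$ span $F^K$ over $\QQ$. The link to the MMSE is the inequality
\begin{equation}\label{e:mono}
\mb I+\snr\,\mb D_t^*\mb H^*\mb H\mb D_t\succeq\mb D_t^*\mb G\mb D_t ,
\end{equation}
which holds because $\mb D_t^*\mb D_t\preceq\mb I$.

\begin{lemma}\label{l:code}
Fix $F$, $\mb p$, $\nu_1,\ldots,\nu_K$, and $\xi>0$, and let $\boldsymbol\Gamma=\diag(\nu_k^{-1/2})$. For any rates $R_k<\log(\nu_k/(4\xi))$, the architecture admits codes whose error probability tends to zero uniformly over all channels with $\seff(\boldsymbol\Gamma\mb G\boldsymbol\Gamma,\mb p)\le\xi$.
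\end{lemma}

This is a version of the computation rate of \cite{lcl} that gives up two bits in exchange for uniformity in the channel. It is proved in Appendix~\ref{a:code}.

\subsection{Conventional Integer-Forcing as a Special Case}

\begin{lemma}\label{l:cyc}
Let $F=\QQ(\zeta)$ be as in (F2), with $\phi_t(\zeta)=\zeta^{4t+1}$. For every gain pattern $\mb p$, there is a precoder $\mb P$ of length $T$ such that $\Rif(\mb H,\mb P)\ge-\log\seff(\mb G,\mb p)$ for all channels.
\end{lemma}

\begin{IEEEproof}
The matrix $\boldsymbol\Phi=T^{-1/2}(\phi_t(\zeta^j))_{1\le t\le T,\,0\le j<T}$ is unitary. Take $\mb P_k=\diag(p_{k,1},\ldots,p_{k,T})\boldsymbol\Phi$, and put $\mb v_k=\boldsymbol\Phi\mb s_k$. For $\mb a\in\OO^K$,
\[
\frac1{\sqrt T}\sum_{k,t}\phi_t(a_k)v_{k,t}=\sum_{k,j}\Big(\frac1T\sum_t\phi_t(a_k\zeta^j)\Big)s_{k,j}.
\]
The average $T^{-1}\sum_t\phi_t(\zeta^l)$ is a power of $i$ if $T$ divides $l$, and is zero otherwise. Hence the coefficients on the right lie in $\ZZ[i]$. They depend additively and injectively on $\mb a$. The $v_{k,t}$ are uncorrelated with unit variance, so by \eqref{e:mono} the MMSE of this combination is at most $\sigma^2(\mb a)$, evaluated at $\mb W=\mb G$. Applying this to $2KT$ rationally independent vectors gives $\lambda^2\le\seff(\mb G,\mb p)$.
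\end{IEEEproof}

\subsection{Selecting the Gains}

For $C\ge0$, let
\[
\mathcal W(C)=\big\{\mb W\succeq\mb I:\ \det\mb W_S\ge2^{|S|C}\text{ for all }S\big\}.
\]
Note that $\Csym(\mb H)\ge C$ if and only if $\mb G\in\mathcal W(C)$. The next theorem is the main technical step.

\begin{theorem}\label{t:gains}
Let $F$ be totally complex with degree $2T$ and root discriminant $\delta$.
\begin{itemize}
\item[(a)] If $T\ge K^2(C+6)$, there is a gain pattern $\mb p$ such that
\[
\seff(\mb W,\mb p)\le64K\delta^2\,2^{-C}\qquad\text{for all }\mb W\in\mathcal W(C).
\]
\item[(b)] Let $T$ be arbitrary. Given $\epsilon>0$ and finitely many numbers $\beta\ge1$, there are $B$ and gain patterns $\mb p_1,\ldots,\mb p_B$ such that, for all $\mb W\in\mathcal W(C)$ and each given $\beta$,
\[
\frac1B\,\#\big\{b:\ \seff(\mb W,\mb p_b)>64\beta K\delta^2\,2^{-C}\big\}\le6K(2\beta)^{-T}+\epsilon .
\]
\end{itemize}
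\end{theorem}

The proof is given in Appendix~\ref{a:gains}. We draw the gains at random and sort the dual lattice vectors by the set $S$ of transmitters on which they are supported. The expected contribution of $S$ is governed by $\det\mb W_S$, which is exactly the capacity constraint for $S$. It decays exponentially in $T$, which pays for a union bound over all channels.

\section{Fixed Channel Matrices}\label{s:fixed}

\subsection{A Constant Gap to the Capacity Region}

\begin{theorem}\label{t:main}
The architecture of Section~\ref{s:arch} has universal gap $\Delta=\log K+22$.
\end{theorem}

\begin{IEEEproof}
Let $R=\max_kR_k$, $\nu_k=2^{R_k-R}$, $C=R+\Delta$, and $\mb W=\boldsymbol\Gamma\mb G\boldsymbol\Gamma$. Then $\mb W\succeq\mb I$. If \eqref{e:class} holds, then
\[
\log\det\mb W_S=\log\det\mb G_S+\sum_{k\in S}(R-R_k)\ge|S|C ,
\]
so $\mb W\in\mathcal W(C)$. By (F3), there is a field with $T\ge K^2(C+6)$ and $\delta<93$. Take the pattern from Theorem~\ref{t:gains}(a), and apply Lemma~\ref{l:code} with $\xi=64K\delta^22^{-C}$. Since $256\cdot93^2<2^{22}$,
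\[
\log\frac{\nu_k}{4\xi}=R_k+\Delta-\log(256K\delta^2)>R_k .
\]
\end{IEEEproof}

\begin{remark}
The field and the gains depend only on $K$ and the largest target rate. The scheme needs no common randomness, and there is no exceptional set of channels.
\end{remark}

\subsection{Ordinary Integer Coefficients}

The next theorem describes what can be done with ordinary integers. Part (a) uses the receiver of \cite{zneg} without change. In part (b), the SISO decoders still run in parallel and are followed by erasure decoding. In part (c), each block is treated by integer-forcing on an $N\times K$ channel, but the blocks are decoded in an order chosen by the receiver.

\begin{theorem}\label{t:ord}
Let $C\ge2$. The following hold with ordinary integer coefficients.
\begin{itemize}
\item[(a)] There is a precoder $\mb P$ of length less than $2K^2(C+6)$ such that, whenever $\Csym(\mb H)\ge C$,
\[
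\Rif(\mb H,\mb P)\ge C-2\log(C+6)-5\log K-10 .
\]
\item[(b)] If the precoder varies from block to block and each transmitter applies an erasure code across its blocks, then every common rate below
\[
C-2\log\log(12KC)-\log K-11
\]
is achievable whenever $\Csym(\mb H)\ge C$.
\item[(c)] With scalar gains that vary from block to block, outer erasure codes, and successive decoding of the blocks, integer-forcing has universal gap $2\log K+15$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
(a) Let $T$ be the least power of two with $T\ge K^2(C+6)$. The field in (F2) has $\delta<4K^2(C+6)$. Now combine Theorem~\ref{t:gains}(a) with Lemma~\ref{l:cyc}.

(b) Let $T$ be the least power of two with $T\ge\log(12KC)$. Apply Theorem~\ref{t:gains}(b) to the field in (F2), with $\beta=1$ and $\epsilon=1/(2C)$, and convert the $B$ patterns to precoders by Lemma~\ref{l:cyc}. On each channel with $\Csym(\mb H)\ge C$, all but at most $B/C$ blocks have $\Rif\ge C-\log(256KT^2)$. The receiver knows which blocks fail this test and erases them. A Reed--Solomon code with $\lfloor B/C\rfloor$ parity symbols fills the erasures, at a cost of at most one bit of rate. The claim follows from $T<2\log(12KC)$.

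Part (c) is proved in Appendix~\ref{a:code}.
\end{IEEEproof}

\subsection{The Precoder Length Must Grow with the Rate}

For cooperating antennas, a precoder of length $K$ gives a constant gap at all rates \cite{oe}. For independent transmitters, no bounded length does. The proof adapts the pigeonhole argument of \cite{lvlhv,llvh}.

\begin{theorem}\label{t:short}
Let $K=N=2$ and $C>0$. For every precoder $\mb P$ of length $T$, there is a channel with $\Csym(\mb H)\ge C$ and
\[
\Rif(\mb H,\mb P)\le C-\frac{C}{2T+1}+\log(8T).
\]
\end{theorem}

\begin{IEEEproof}
Take $\snr=1$ and $\gamma=C/(2T+1)$. Let $\mb a_1$ be a standard basis vector and $\mb x_1=\mb P_1\mb a_1$. Choose an orthonormal real basis of $\CC^T$ whose first two vectors span the complex line through $\mb P_2^{-1}\mb x_1$. Consider the closed centered box with half-width $2^{T\gamma}$ in these two directions and $2^{-\gamma}$ in the others. Its volume exceeds $2^{2T}$, so by Minkowski's theorem it contains a nonzero $\mb a_2\in\ZZ[i]^T$. Then, for some $z\in\CC$,
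\[
\|\mb a_2\|^2\le2T\,2^{C-\gamma},\qquad\mb P_2\mb a_2=z\mb x_1+\mb e,\qquad\|\mb e\|^2\le2T\,2^{-2\gamma}.
\]
If $|z|^2<2^{-\gamma}$, take $\mb H=2^{C/2}\mb I$. Then $q(\mb 0,\mb a_2)\le(6T+2)2^{C-\gamma}$. Otherwise, take
\[
\mb H=2^{C/2}\begin{bmatrix}-2^{\gamma/2}z&2^{\gamma/2}\\2^{-\gamma/2}&0\end{bmatrix},
\]
for which $q(\mb a_1,\mb a_2)\le(4T+2)2^{C-\gamma}$. In both cases, each column of $\mb H$ has squared norm at least $2^C$ and $|\det\mb H|^2=2^{2C}$, so $\Csym(\mb H)\ge C$. The claim follows from \eqref{e:dual}.
\end{IEEEproof}

A gap of order $\log C$ therefore requires a length of order at least $C/\log C$, so the length in Theorem~\ref{t:ord}(a) is nearly optimal in $C$.

\subsection{Oblivious Interference Mitigation}

Suppose that the receiver also sees Gaussian interference, independent over time, with known covariance $\mathsf{INR}\,\mb J\mb J^*$. By \cite[Theorem 7]{zneg}, integer-forcing attains the optimal generalized degrees-of-freedom for almost every square $\mb H$ and almost every $\mb J$.

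\begin{corollary}
Theorems~\ref{t:main} and~\ref{t:ord} hold for every $\mb H$, $\mb J$, and $\mathsf{INR}$, with $\mb G=\mb I+\snr\,\mb H^*(\mb I+\mathsf{INR}\,\mb J\mb J^*)^{-1}\mb H$. In particular, the optimal generalized degrees-of-freedom are attained with no exceptional set.
\end{corollary}

\begin{IEEEproof}
Absorb the whitening matrix $(\mb I+\mathsf{INR}\,\mb J\mb J^*)^{-1/2}$ into the equalizer.
\end{IEEEproof}

\section{Performance for Slow Fading Channels}\label{s:fading}

\subsection{Model and Definitions}

Now let $\mb H$ be random.

\begin{definition}[Diversity]
Let $p_{\mathrm{out}}$ be the probability that a scheme cannot support the common rate $(r/K)\log\snr$ on $\mb H$. Its \emph{diversity} at multiplexing gain $r>0$ is $d(r)=\lim_{\snr\to\infty}-\log p_{\mathrm{out}}/\log\snr$. Upper bounds on the diversity refer to the limit superior.
\end{definition}

The optimal DMT $d^*(r)$ corresponds to the event $\Csym(\mb H)<(r/K)\log\snr$.

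\subsection{Arbitrary Fading}

\begin{corollary}
For every $K$, $N$, and distribution of $\mb H$, the scheme of Theorem~\ref{t:main} has outage probability at most $\PP(\Csym(\mb H)<R+\log K+22)$ at common rate $R$. If $d^*$ exists and is right-continuous at $r$, then each scheme in Theorems~\ref{t:main} and~\ref{t:ord} attains $d^*(r)$.
\end{corollary}

\begin{IEEEproof}
The first claim is Theorem~\ref{t:main} with equal rates. For the second, all of the gaps are $o(\log\snr)$, so the lower limit defining the diversity is at least $d^*(r+\epsilon)$ for every $\epsilon>0$.
\end{IEEEproof}

\subsection{Diversity-Multiplexing Tradeoff under Rayleigh Fading}

Under i.i.d.\ Rayleigh fading, a short precoder that does not depend on the SNR is enough. For $0<r<\min(K,N)$, the optimal DMT is $N(1-r/K)$ if $N\ge K$. If $N<K$, it is \cite[Theorem 3]{tvz}
\[
d^*(r)=\min\big\{N(1-r/K),\ (K-N+1)(N-r)\big\}.
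\]
Define
\[
d_T(r)=\begin{cases}d^*(r),&N\ge K,\\ \min\{d^*(r),\ T(N-r)\},&N<K.\end{cases}
\]

\begin{theorem}\label{t:dmt}
Let $\mb H$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. For all $K$, $N$, and $T$, and for $0<r<\min(K,N)$, the rate $\Rif(\mb H,\mb P)$ has the following diversity.
\begin{itemize}
\item[(a)] For every fixed precoder of length $T$, it is at most $d_T(r)$.
\item[(b)] For Lebesgue-almost every precoder of length $T$, it equals $d_T(r)$ for all $r$.
\item[(c)] Without precoding, it equals $d_1(r)=N\big(1-r/\min(K,N)\big)$.
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{a:dmt}.

\subsection{Discussion}

The case $N\ge K$ of part (c) is \cite[Theorem 5]{zneg}. The remaining case shows that the hypothesis of that theorem is necessary: if $N<K$, the unprecoded scheme is suboptimal at every $r\in(0,N)$. Comparing the curves near $r=N$ shows that the whole optimal DMT is attainable exactly when $T\ge K-N+1$. For example, with $K=4$ and $N=2$, the diversity at $r=1.8$ is $0.2$, $0.4$, and $0.6$ for $T=1$, $2$, and $3$, and the last value is optimal.

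\section{Concluding Remarks}

Separating equalization from decoding costs a bounded number of bits on every channel, even when the transmitters are independent and uninformed. Our constant-gap schemes use either algebraic integers or successive decoding. We have not settled whether a constant gap is possible with ordinary integers and parallel decoding together. Our best bound in that case is of order $\log\log C$. We also do not know whether the term $\log K$ in Theorem~\ref{t:main} is necessary.

The gains are shown to exist by a random argument, and the constants have not been optimized. In Theorem~\ref{t:main}, the search for $\mb A$ takes place in dimension $2KT$, which grows with the rate. In Theorem~\ref{t:ord}(c), it takes place in dimension $2K$ for each block, which makes that scheme the more natural starting point for explicit designs.

\appendices

\section{Proofs of Lemma~\ref{l:code} and Theorem~\ref{t:ord}(c)}\label{a:code}

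\begin{IEEEproof}[Proof of Lemma~\ref{l:code}]
Choose $\epsilon>0$ such that $\xi'=(1+\epsilon)\xi$ still satisfies $R_k<\log(\nu_k/(4\xi'))$ for all $k$. Let $n\ge2$.

\emph{The lattice.} We use Loeliger's averaging argument \cite{loe}. Let $\mathcal B_0\subset\CC^{T\times n}$ be the closed ball of radius $2\sqrt{nT\xi'}$ and let $V=2\vol(\mathcal B_0)$. Take a prime ideal $\mathfrak p\subset\OO$ of large norm $M$ and a uniformly random nonzero $\mb u\in(\OO/\mathfrak p)^n$. Set
\[
\Lambda=\gamma\,\phi\big(\{\mb x\in\OO^n:\ \mb u^\top\mb x\equiv0\bmod\mathfrak p\}\big),
\]
where $\gamma$ makes the covolume equal to $V$. Thus $\gamma$ is proportional to $M^{-1/(2nT)}$, and $\Lambda$ is closed under $\OO$.

Let $M\to\infty$ with $n$ fixed. Nonzero points with all entries in $\mathfrak p$ have length at least $\gamma M^{1/(2T)}\to\infty$, so they leave $\mathcal B_0$. Every other nonzero point of $\gamma\phi(\OO^n)$ lies in $\Lambda$ with probability at most $1/M$, and $\gamma\phi(\OO^n)$ has $(1+o(1))M/2$ points in $\mathcal B_0$. Hence some $\Lambda$ has no nonzero point in $\mathcal B_0$. Fix such a lattice.

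\emph{The codebooks.} Draw $\mb V_1,\ldots,\mb V_K$ independently, with $\mb V_k$ uniform on the ball $\mathcal B_k$ of radius $\sqrt{nT\nu_k}$. Call $\mb V_k\bmod\Lambda$ the \emph{label} of $\mb V_k$. The $k$th codebook is the set of points of $\mathcal B_k$ with that label. Given the labels, the $\mb V_k$ are independent and uniform on their codebooks.

The label ranges over a space of measure $V$, and its density is the codebook size divided by $\vol(\mathcal B_k)$. So, with probability at least $1-1/n$, the codebook size is at least
\begin{equation}\label{e:size}
\frac{\vol(\mathcal B_k)}{nV}=\frac1{2n}\Big(\frac{\nu_k}{4\xi'}\Big)^{nT},
\end{equation}
which exceeds $2^{nTR_k}$ for large $n$.

\emph{Decoding.} Let $\mb U_t\in\CC^{K\times n}$ collect the $t$th rows of the matrices $\nu_k^{-1/2}\mb V_k$. In sub-block $t$, the receiver sees $\mb Y_t=\mb F_t\mb U_t+\mb Z_t$, where $\mb F_t=\sqrt{\snr}\,\mb H\mb D_t$. Let $\mathcal T$ be the event that, for each $t$, the matrix obtained by stacking $\mb U_t$ and $\mb Z_t$ has squared operator norm at most $(1+\epsilon)n$. This event does not involve the channel. Each $\nu_k^{-1/2}\mb V_k$ is distributed as a standard Gaussian matrix times a scalar that tends to one in probability. Hence $\PP(\mathcal T)\to1$ by the law of large numbers.

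Let $\mb W=\boldsymbol\Gamma\mb G\boldsymbol\Gamma$, and let $\mb a\in\OO^K$ satisfy $\sigma^2(\mb a)\le\xi$. Row $t$ of $\sum_ka_k\mb V_k$ is $\mb c_t^\top\mb U_t$, where $\mb c_t=\boldsymbol\Gamma^{-1}\phi_t(\mb a)$. Estimate it by $\mb b_t^\top\mb Y_t$, with $\mb b_t^\top=\mb c_t^\top\mb F_t^*(\mb I+\mb F_t\mb F_t^*)^{-1}$. The error is $(\mb b_t^\top\mb F_t-\mb c_t^\top)\mb U_t+\mb b_t^\top\mb Z_t$, and
\[
\|\mb b_t^\top\mb F_t-\mb c_t^\top\|^2+\|\mb b_t\|^2=\mb c_t^\top(\mb I+\mb F_t^*\mb F_t)^{-1}\bar{\mb c}_t .
\]
By \eqref{e:mono}, this is at most the $t$th summand in \eqref{e:noise}. On $\mathcal T$, the total squared error is therefore at most $(1+\epsilon)nT\sigma^2(\mb a)\le nT\xi'$. The error is shorter than half the minimum distance of $\Lambda$, so nearest-point decoding recovers $\sum_ka_k\mb V_k$.

If $\seff(\mb W,\mb p)\le\xi$, there are $K$ such vectors that are independent over $F$. They form a matrix $\mb A$ with every $\phi_t(\mb A)$ invertible, and all codewords are recovered. Finally, by Markov's inequality, for large $n$ we can fix labels for which all codebooks have the size \eqref{e:size} or more and $\PP(\mathcal T^c\mid\text{labels})\le2\PP(\mathcal T^c)$.
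\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:ord}(c)]
We add a multilevel outer code, in the manner of \cite{ftc}, to the preceding construction. Take $F=\QQ(i)$, so that $T=1$ and $\delta=2$. With $\Delta=2\log K+15$, define $\nu_k$, $C$, and $\mb W\in\mathcal W(C)$ as in the proof of Theorem~\ref{t:main}. Let $\xi=2^{12}K^22^{-C}$, and choose $J\ge1$ with $4^J\xi\ge e$.

Apply Theorem~\ref{t:gains}(b) with $\epsilon=1/(8J)$ and $\beta=16K\cdot4^j$ for $0\le j<J$. It gives $B$ patterns such that, for every $\mb W\in\mathcal W(C)$, at most
\[
m_j=\Big\lfloor B\Big(\frac3{16}4^{-j}+\frac1{8J}\Big)\Big\rfloor
\]
of them have $\seff>4^j\xi$. Note that $\sum_jm_j\le3B/8$. Every pattern has $\seff\le e\le4^J\xi$, as the standard basis vectors and their multiples by $i$ show.

Use $B$ blocks of length $n$, with pattern $\mb p_b$ in block $b$. Take $\Lambda\subset\CC^n$ and the balls $\mathcal B_k$ as above, with $\xi'=2^{1/8}\xi$. Draw the codewords $\mb v_{k,b}\in\mathcal B_k$ independently and uniformly. Fix a $\ZZ$-basis of $\Lambda$, and write $\mb v_{k,b}$ as a point of its fundamental parallelepiped plus a lattice point. Reduce the $2n$ integer coordinates of the lattice point modulo $2^J$. Their binary digits of weight $2^j$ form a symbol $u_{k,b,j}$, which we regard as an element of the field of size $2^{2n}$.

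The label of transmitter $k$ now consists of the $B$ residues $\mb v_{k,b}\bmod\Lambda$ and, for each $j<J$, the syndrome of $(u_{k,1,j},\ldots,u_{k,B,j})$ under a Reed--Solomon code with $m_j$ parity checks. Its codebook is the set of points of $\mathcal B_k^B$ with that label. The label space has measure $V^B2^{2n\sum_jm_j}$. As in \eqref{e:size}, the limiting rate is therefore at least
\[
\log\frac{\nu_k}{4\xi'}-\frac2B\sum_jm_j\ge R_k+1-\frac18-\frac34>R_k .
\]

Suppose that $\mathcal T$ holds in all $B$ blocks. The receiver works in rounds $j=0,\ldots,J$. At the start of round $j$, it knows every $\mb v_{k,b}$ modulo $2^j\Lambda$. For $j=0$, this is part of the label. Every $\ZZ[i]$-combination within a block then lies in a known coset of $2^j\Lambda$, whose minimum distance is $2^j$ times that of $\Lambda$. So the receiver decodes every block with $\seff\le4^j\xi$.

If $j<J$, at most $m_j$ blocks remain. Erasure decoding from the syndromes reveals their symbols $u_{k,b,j}$, so every codeword is known modulo $2^{j+1}\Lambda$. After round $J$, no block remains. The labels are fixed as before.
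\end{IEEEproof}

\section{Proof of Theorem~\ref{t:gains}}\label{a:gains}

We need three lemmas. The first is a standard consequence of Gaussian smoothing \cite{ban,mr}, and we prove it to fix the constant.

\begin{lemma}\label{l:smooth}
Let $L\subset\RR^d$ be a full-rank lattice with dual $L^*$. If $\sum_{\mb w\in L^*\setminus\{\mb 0\}}e^{-\pi s^2\|\mb w\|^2}\le1/3$, then $L$ contains $d$ independent vectors of squared length at most $4ds^2$.
\end{lemma}

\begin{IEEEproof}
Let $\mb g$ have density $s^{-d}e^{-\pi\|\mb x\|^2/s^2}$. The Fourier coefficients of $\mb g\bmod L$ are $e^{-\pi s^2\|\mb w\|^2}$, so its density relative to the uniform law on $\RR^d/L$ is at least $2/3$. For uniform $\mb u$, it follows that
\[
\EE\dist(\mb u,L)^2\le\tfrac32\EE\|\mb g\|^2=\frac{3ds^2}{4\pi}.
\]
Averaging the inequality $\dist(\mb y,L)\le\dist(\mb u,L)+\dist(\mb y-\mb u,L)$ shows that the squared covering radius is at most $3ds^2/\pi$. The last successive minimum is at most twice the covering radius, and $12/\pi<4$.
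\end{IEEEproof}

From now on, the gains are i.i.d.\ with density $1/(\pi|p|^2)$ on the annulus $e^{-1}\le|p|^2\le1$. The next lemma says that the randomly scaled dual lattice of one transmitter has bounded mean density everywhere, including near the origin.

\begin{lemma}\label{l:mean}
For every measurable $f\ge0$ on $\CC^T$,
\[
\EE\sum_{\mb w\in\mathcal M\setminus\{\mb 0\}}f(p_1w_1,\ldots,p_Tw_T)\le(2\delta^2)^T\int_{\CC^T}f .
\]
\end{lemma}

\begin{IEEEproof}
We first count the nonzero points of $\mathcal M$ in a polydisc $\{|w_t|\le r_t\}$. Let $r$ be the geometric mean of the $r_t$. By (F1), there are none unless $r\ge2/\delta$. Multiply coordinate $t$ by $r/r_t$, which preserves $\prod_t|w_t|$. The points then lie in a ball of radius $r\sqrt T$. By (F1) and the arithmetic-geometric mean inequality, they are at least $2\sqrt T/\delta$ apart. Comparing volumes, their number is at most $(1+\delta r)^{2T}\le(3\delta r/2)^{2T}$. The last bound therefore holds for all $r>0$.

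A nonzero $\mb w\in\mathcal M$ has no zero coordinate. The vector $(p_tw_t)_t$ has density $\prod_t(\pi|x_t|^2)^{-1}$ on the set where $|x_t|\le|w_t|\le\sqrt e\,|x_t|$ for all $t$. Summing over $\mb w$ and using the count with $r_t=\sqrt e\,|x_t|$, the total density at any $\mb x$ is at most $(9e\delta^2/(4\pi))^T\le(2\delta^2)^T$.
\end{IEEEproof}

The class $\mathcal W(C)$ is unbounded. However, each of its principal submatrices can be bounded below by a member of a finite set.

\begin{lemma}\label{l:net}
For each $m$, there is a set $\mathcal N_m$ of at most $(10m\,2^{mC})^{m^2}$ positive definite $m\times m$ matrices, each with determinant at least $2^{m(C-1)}$, with the following property. If $\mb W\succeq\mb I_m$ and $\det\mb W\ge2^{mC}$, then $\mb W\succeq\mb U$ for some $\mb U\in\mathcal N_m$.
\end{lemma}

\begin{IEEEproof}
Decrease the eigenvalues of $\mb W$ to obtain $\mb W'$ with $\mb I\preceq\mb W'\preceq\mb W$ and $\det\mb W'=2^{mC}$. The entries of $\mb W'$ have modulus at most $2^{mC}$. Round each of its $m^2$ real parameters to the nearest multiple of $1/(4m)$. Each rounded parameter has at most $8m2^{mC}+2\le10m2^{mC}$ possible values. The rounding error is Hermitian with operator norm at most $1/4$. Subtract $\mb I/4$ from the rounded matrix to obtain $\mb U$. Then $\mb W'/2\preceq\mb W'-\mb I/2\preceq\mb U\preceq\mb W'$. Let $\mathcal N_m$ be the set of all matrices obtained in this way.
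\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:gains}]
Let $L$ be the lattice $\phi(\OO)^K$, of real dimension $2KT$, with squared norm $T\sigma^2(\mb a)$. By (F1), its dual consists of the $K\times T$ matrices with rows in $\mathcal M$. A dual vector with columns $\mb w_1,\ldots,\mb w_T$ has squared norm $\sum_t(\mb D_t\mb w_t)^*\mb W(\mb D_t\mb w_t)$.

Set $s^2=8\beta\delta^22^{-C}$. For $|S|=m$ and a positive definite $m\times m$ matrix $\mb U$, let
\[
\Theta_S(\mb U)=\sum\exp\Big(-\pi s^2\sum_t\mb x_t^*\mb U\mb x_t\Big),\qquad\mb x_t=(p_{k,t}w_{k,t})_{k\in S},
\]
where the outer sum runs over all choices of a nonzero row $(w_{k,t})_t\in\mathcal M$ for each $k\in S$. The sum in Lemma~\ref{l:smooth} equals $\sum_S\Theta_S(\mb W_S)$. Therefore
\begin{equation}\label{e:crit}
\sum_S\Theta_S(\mb W_S)\le\frac13\quad\Longrightarrow\quad\seff(\mb W,\mb p)\le8Ks^2=64\beta K\delta^22^{-C}.
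\end{equation}

The gains of different transmitters are independent, so Lemma~\ref{l:mean} applies to each row in turn. Also, $\int_{\CC^m}e^{-\pi s^2\mb x^*\mb U\mb x}d\mb x=s^{-2m}/\det\mb U$. For $\mb U\in\mathcal N_m$, this gives
\begin{equation}\label{e:theta}
\EE\,\Theta_S(\mb U)\le\Big(\frac{2\delta^2}{s^2}\Big)^{mT}(\det\mb U)^{-T}\le(2\beta)^{-mT}.
\end{equation}
For each $\mb W\in\mathcal W(C)$ and each $S$, Lemma~\ref{l:net} provides $\mb U^{(S)}\in\mathcal N_{|S|}$ with $\Theta_S(\mb W_S)\le\Theta_S(\mb U^{(S)})$ for all gain patterns.

(a) Take $\beta=1$. By \eqref{e:theta},
\[
\EE\sum_S\sum_{\mb U\in\mathcal N_{|S|}}\Theta_S(\mb U)\le\sum_{m=1}^K\Big[K\big(10K\,2^{KC}\big)^K2^{-T}\Big]^m .
\]
Since $T\ge K^2(C+6)$, the bracket is at most $K(10K)^K2^{-6K^2}\le1/4$. The expectation is thus at most $1/3$. Some pattern makes the double sum at most $1/3$, and for this pattern \eqref{e:crit} applies to every $\mb W\in\mathcal W(C)$.

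(b) Let $u=(2\beta)^{-T}$. For a fixed tuple $(\mb U^{(S)})_S$, Markov's inequality and \eqref{e:theta} give
\[
\PP\Big(\sum_S\Theta_S(\mb U^{(S)})>\frac13\Big)\le\min\big\{1,\ 3((1+u)^K-1)\big\}\le6Ku .
\]
There are finitely many tuples and finitely many values of $\beta$. Draw $B$ patterns independently. For large $B$, by the law of large numbers, there is an outcome in which the frequency of each of these events exceeds its probability by at most $\epsilon$. Now apply \eqref{e:crit}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{t:dmt}}\label{a:dmt}

Write $\rho=\snr$, $s=r/K$, and $\tau=(2KT)^2\rho^s$. By \eqref{e:dual},
\[
\PP(\mu<\rho^s)\le p_{\mathrm{out}}\le\PP(\mu\le\tau).
\]
The letter $c$ denotes positive constants that do not depend on $\rho$ and may change from line to line.

\subsection{Achievability}

Without precoding, $\mb H\mb a$ is $\mathcal{CN}(\mb 0,\|\mb a\|^2\mb I)$. A union bound gives
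\[
p_{\mathrm{out}}\le\sum_{0<\|\mb a\|^2\le\tau}\Big(\frac{\tau}{\rho\|\mb a\|^2}\Big)^N\le c\,\rho^{-N}\tau^{\max(K,N)}\log\tau ,
\]
whose exponent is $d_1(r)$. This proves achievability in part (c).

For part (b), draw the $\mb P_k$ independently, each uniform on a closed Euclidean ball of invertible matrices with operator norm less than one. Countably many products of such balls cover almost all precoders, so it suffices to treat one product.

For $\mb a_k\ne\mb 0$, the vector $\mb P_k\mb a_k$ has density at most $c\|\mb a_k\|^{-2T}$, and $\|\mb a_k\|/c\le\|\mb P_k\mb a_k\|\le\|\mb a_k\|$. At a given point $\mb x$, at most $c\|\mb x\|^{2T}$ nonzero integer vectors contribute, each with density at most $c\|\mb x\|^{-2T}$. Hence, for $f\ge0$,
\begin{equation}\label{e:first}
\EE\sum_{\mb a_k\ne\mb 0}f(\mb P_k\mb a_k)\le c\int f .
\end{equation}

Let $\mathcal E_S$ be the event that $q(\mb a)\le\tau$ for some $\mb a$ with $\{k:\mb a_k\ne\mb 0\}=S$, and let $m=|S|$. For such $\mb a$, we have $q(\mb a)\ge\sum_t\mb x_t^*\mb G_S\mb x_t$, where $\mb x_t\in\CC^m$ are the columns of $\mb X(\mb a)$ restricted to $S$. By \eqref{e:first}, $\PP(\mathcal E_S\mid\mb H)$ is at most a constant times the volume of the ellipsoid $\sum_t\mb x_t^*\mb G_S\mb x_t\le\tau$. It is also at most one. Therefore
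\begin{equation}\label{e:cond}
\PP(\mathcal E_S\mid\mb H)\le c\Big(\frac{\tau^m}{\det\mb G_S}\Big)^\theta\qquad\text{for }0<\theta\le T .
\end{equation}

\emph{Case $m<N$.} Since $\|\mb X(\mb a)\|\ge1/c$, the event $\mathcal E_S$ forces the least eigenvalue of $\mb H_S^*\mb H_S$ to be at most $c\tau/\rho$. The eigenvalues $y_1,\ldots,y_m$ have joint density proportional to $\prod_iy_i^{N-m}e^{-y_i}\prod_{i<j}(y_i-y_j)^2$. Use \eqref{e:cond} with $\theta=1$ and $\det\mb G_S\ge\rho^m\prod_iy_i$, and integrate out all eigenvalues except the least. This gives
\[
\PP(\mathcal E_S)\le c(\tau/\rho)^m\int_0^{c\tau/\rho}y^{N-m-1}dy\le c(\tau/\rho)^N .
\]
The exponent is $N(1-s)\ge d_T(r)$.

\emph{Case $m\ge N$.} Here $\det\mb G_S\ge\rho^N\det(\mb H_S\mb H_S^*)$. The last determinant is distributed as a product of independent Gamma variables of shapes $m,m-1,\ldots,m-N+1$. Its moment of order $-\theta$ is finite for $\theta<m-N+1$. For such $\theta\le T$, \eqref{e:cond} gives $\PP(\mathcal E_S)\le c\rho^{-\theta(N-ms)}$. The exponent is therefore at least
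\[
\psi(m)=\min\big\{T(N-ms),\ (m-N+1)(N-ms)\big\}.
\]
This is a concave function of $m\in[N,K]$, so $\psi(m)\ge\min\{\psi(N),\psi(K)\}=d_T(r)$.

Summing over $S$, the average of $p_{\mathrm{out}}$ over $\mb P$ is at most $c\rho^{-d_T(r)+\epsilon}$ for each $\epsilon>0$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\mb P$ has the following property: for all rational $r$ and $\epsilon$, we have $p_{\mathrm{out}}\le\rho^{-d_T(r)+2\epsilon}$ at all sufficiently large $\rho=2^j$. The outage probability is monotone in the SNR and in the rate, and $d_T$ is continuous. So these precoders have diversity at least $d_T(r)$ for every $r$.

\subsection{Converse}

Since $\Rif\le\Csym$, the diversity is at most $d^*(r)$. It remains to show that, for $T\le K-N$ and any fixed precoder,
\begin{equation}\label{e:goal}
\PP(\mu<\rho^s)\ge c\,\rho^{-T(N-r)}\qquad\text{for large }\rho .
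\end{equation}
This proves part (a), and with it the upper bounds in parts (b) and (c). The argument is of the ubiquity type \cite{drv}: we show that the channels annihilating some well-conditioned lattice point are well spread. We use the following special case of a theorem of Kleinbock and Margulis.

\begin{theorem}[{\cite[Theorem 5.2]{km}}, for polynomial maps]\label{t:km}
Fix a ball $\mathcal B\subset\RR^d$, integers $k$ and $l$, and $\alpha>0$. There is $\varepsilon>0$ with the following property. Let $h:\RR^d\to\mathrm{GL}_k(\RR)$ have polynomial entries of degree at most $l$. Suppose that, for every nonzero subgroup $\Gamma\subseteq\ZZ^k$, the supremum over $x\in\mathcal B$ of the covolume of $h(x)\Gamma$ in its span is at least $\alpha$. Then, on a subset of $\mathcal B$ of at least half its volume, $h(x)\ZZ^k$ has no nonzero vector shorter than $\varepsilon$.
\end{theorem}

The matrices $\mb X(\mb a)$ form a full-rank lattice $L\subset\CC^{K\times T}$. Split each $\mb X$ into its first $N$ rows $\mb X_1$ and its remaining rows $\mb X_2$. Let $\mathcal B$ be the unit ball of $\CC^{N\times(K-N)}$. For $Q\ge1$, put $\epsilon_0=Q^{-(K-N)/N}$, and let the determinant-one matrices
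\[
g_Q=\begin{bmatrix}\epsilon_0^{-1}\mb I_N&\mb 0\\\mb 0&Q^{-1}\mb I_{K-N}\end{bmatrix},\qquad u_{\mb F}=\begin{bmatrix}\mb I_N&\mb F\\\mb 0&\mb I_{K-N}\end{bmatrix}
\]
act on $\CC^{K\times T}$ from the left.

\begin{lemma}\label{l:cover}
There is a constant $c_0$ such that, for every $Q\ge1$, the lattice $g_Qu_{\mb F}L$ has covering radius at most $c_0$ for at least half of the $\mb F\in\mathcal B$.
\end{lemma}

\begin{IEEEproof}
The covolume is fixed, so by Minkowski's second theorem it suffices to bound the shortest vector from below. We verify the hypothesis of Theorem~\ref{t:km} by a standard argument from homogeneous dynamics.

Fix a real exterior power of $\CC^{K\times T}$. For $i\le N<j$, let $E_{ij}$ be the matrix unit and $h_{ij}=E_{ii}-E_{jj}$. The $h_{ij}$ act diagonally in the standard orthonormal basis of the exterior power. With $h=\sum_{i\le N<j}h_{ij}$, we have $g_Q=Q^{h/N}$. Let $\Pi$ be the orthogonal projection onto the basis vectors of nonnegative $h$-weight. Then $\|g_Qu_{\mb F}w\|\ge\|\Pi u_{\mb F}w\|$ for every $w$.

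We claim that the seminorm $w\mapsto\sup_{\mb F\in\mathcal B}\|\Pi u_{\mb F}w\|$ is a norm. If it vanishes at $w\ne0$, then the polynomial $\Pi u_{\mb F}w$ vanishes for all $\mb F$. So the span of the vectors $u_{\mb F}w$ lies in $\ker\Pi$. This span is invariant under the commuting unipotent maps $u_{\mb F}$, and hence contains a common fixed vector $w_0\ne0$. Each $E_{ij}$ annihilates $w_0$. By the representation theory of $\mathfrak{sl}_2$, only nonnegative $h_{ij}$-weights occur in $w_0$. Summing over $i$ and $j$ gives $\Pi w_0=w_0$, a contradiction.

It follows that $\sup_{\mb F\in\mathcal B}\|g_Qu_{\mb F}w\|\ge c\|w\|$, uniformly in $Q$. The covolume of a subgroup of $L$ is the norm of the exterior product of a basis. These products lie in a lattice, so their norms are bounded away from zero. Theorem~\ref{t:km} now applies.
\end{IEEEproof}

We now prove \eqref{e:goal}. Set $Q^2=\kappa\rho^s$ and $\epsilon^2=\kappa\rho^{s-1}$, where $\kappa>0$ is a small constant chosen below, and put $\eta=\epsilon_0/Q$. Since $r<N$, for large $\rho$ we have $Q\ge1$, $\eta\le1/2$, and $\epsilon\le\epsilon_0$. Because $T\le K-N$, there is a $(K-N)\times T$ matrix $\mb E$ with orthonormal columns.

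Call $\mb F\in\mathcal B$ \emph{good} if the covering radius bound of Lemma~\ref{l:cover} holds for it. For good $\mb F$, some point of $g_Qu_{\mb F}L$ is within $c_0$ of the matrix with upper block $\mb 0$ and lower block $2c_0\mb E$. This gives a nonzero $\mb X\in L$ such that $\|\mb X_1+\mb F\mb X_2\|\le c_0\epsilon_0$ and all $T$ singular values of $\mb X_2$ lie in $[c_0Q,3c_0Q]$. The affine space
\[
Z=\{\mb F':\ \mb X_1+\mb F'\mb X_2=\mb 0\}
\]
therefore has real codimension $2NT$ and passes within $\eta$ of $\mb F$. Every $\mb F'$ within $\epsilon/Q$ of $Z$ satisfies
\begin{equation}\label{e:bad}
\|\mb X_1+\mb F'\mb X_2\|\le3c_0\epsilon,\qquad\|\mb X_2\|\le3c_0\sqrt T\,Q .
\end{equation}
Let $D=2N(K-N)$. Since $\epsilon/Q\le\eta$, these $\mb F'$ occupy volume at least $c\,\eta^D(\epsilon/\epsilon_0)^{2NT}$ in the ball of radius $2\eta$ about $\mb F$.

The good matrices fill half of $\mathcal B$, so a maximal $4\eta$-separated set of them has at least $c\,\eta^{-D}$ elements. The open balls of radius $2\eta$ about these elements are disjoint. Let $\mathcal F$ be the set of $\mb F'$ with $\|\mb F'\|\le2$ for which some nonzero $\mb X\in L$ satisfies \eqref{e:bad}. We have shown that
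\[
\vol(\mathcal F)\ge c\,(\epsilon/\epsilon_0)^{2NT}\ge c\,\rho^{-T(N-r)} .
\]

Finally, write $\mb H=\mb H_1[\,\mb I_N\ \ \mb F'\,]$. On the compact set where $\|\mb H_1-\mb I\|\le1/2$ and $\|\mb F'\|\le2$, the pair $(\mb H_1,\mb F')$ has a positive continuous density. So the event that $\|\mb H_1-\mb I\|\le1/2$ and $\mb F'\in\mathcal F$ has probability at least $c\rho^{-T(N-r)}$. On this event, \eqref{e:bad} and the invertibility of the precoder give
\[
\mu\le c_1(Q^2+\rho\epsilon^2)=2c_1\kappa\rho^s ,
\]
where $c_1$ does not depend on $\kappa$ or $\rho$. Choosing $\kappa<1/(2c_1)$ proves \eqref{e:goal} and completes the proof of Theorem~\ref{t:dmt}.

\end{document}
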